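\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Optimal conditions for existence]
{Optimal conditions for the existence of positive solutions of
non-variational elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=a(x)u^rv^p$,
$-\Delta v=b(x)u^qv^s$ with bounded nonnegative coefficients and
$0\le r,s<1$. A positive solution is known to exist when the larger
scaling exponent exceeds $(n-1)/2$, which is the Br\'ezis--Turner
condition for this system. We prove that this threshold is optimal for
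existence itself whenever $(r,s)\ne(0,0)$. Below it, every smooth
bounded domain carries H\"older continuous coefficients for which
there is no positive solution, not even a very weak one. For $r=s=0$,
in contrast, solutions exist up to the Sobolev hyperbola. The proof
uses a chain of small asymmetric cells which pushes any would-be
solution towards a boundary point.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the exponents for which a superlinear elliptic
system without variational structure has a positive solution for all
choices of its coefficients. The threshold turns out to be of
Br\'ezis--Turner type, and not of Sobolev type.

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain. We
consider
\begin{equation}\label{sys}
\begin{aligned}
 -\Delta u&=a(x)u^rv^p&&\text{in }\Omega,\\
 -\Delta v&=b(x)u^qv^s&&\text{in }\Omega,\\
 u=v&=0&&\text{on }\partial\Omega,
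\end{aligned}
\end{equation}
where
\begin{equation}\label{exp}
 0\le r,s<1,\qquad p,q>0,\qquad pq>(1-r)(1-s).
\end{equation}
We call $a,b$ \emph{admissible} if they belong to $L^\infty(\Omega)$,
are nonnegative, and have positive integrals. The scaling exponents are
\[
 \alpha=\frac{p+1-s}{pq-(1-r)(1-s)},\qquad
 \beta=\frac{q+1-r}{pq-(1-r)(1-s)}.
\]
They satisfy $r\alpha+p\beta=\alpha+1$ and $q\alpha+s\beta=\beta+1$.

Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\cG$ be
the Green function of $-\Delta$ in $\Omega$. An
\emph{$L^1_\delta$-solution}, or very weak solution, is a pair whose
right-hand sides $f,g$ belong to $L^1(\Omega;\delta\,dx)$ and which
satisfies $u=\cG f$, $v=\cG g$. This is equivalent to the usual
definition by test functions, see \cite{BCMR,QS2}. Classical solutions
and $H^1_0$-solutions belong to this class.

Br\'ezis and Turner \cite{BT} solved non-variational superlinear
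equations by degree theory, for growth below $p_{BT}=(n+1)/(n-1)$.
Quittner and Souplet \cite{QS} developed a bootstrap in weighted
Lebesgue spaces which extends this theory to systems. Li
\cite[Theorem 1.7]{Li} refined their bootstrap and solved \eqref{sys}
for all admissible $a,b$ under the condition
\begin{equation}\label{BTcond}
 \max\{\alpha,\beta\}>\frac{n-1}2 .
\end{equation}
These thresholds are optimal for \emph{regularity} and \emph{a priori
estimates}: beyond them there are unbounded $L^1_\delta$-solutions. See
Souplet \cite{S} and \cite[Theorem 1.3]{Li}, and \cite{DMP,SZ} for
scalar equations with constant coefficients.

Such examples leave the question of \emph{existence} untouched. Indeed,
the equation $-\Delta u=a(x)u^m$ has a positive solution for every
admissible $a$ and every $m>1$ below the Sobolev exponent $p_S$,
although a priori estimates can fail for $m>p_{BT}$. One might
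therefore suspect that \eqref{BTcond} is only a limitation of the
method.

\subsection{Optimal conditions for existence}
Our main result is part (ii) of the following theorem. Part (i) is
Li's theorem.

\begin{thm}\label{main}
Assume \eqref{exp} and $(r,s)\ne(0,0)$.
\begin{enumerate}
\item[(i)] If $\max\{\alpha,\beta\}>\frac{n-1}2$, then \eqref{sys} has
a bounded positive solution for all admissible $a,b$.
\item[(ii)] If $\max\{\alpha,\beta\}<\frac{n-1}2$, then there are
admissible $a,b$, smooth in $\Omega$ and H\"older continuous on
$\overline\Omega$, such that the only nonnegative $L^1_\delta$-solution
of \eqref{sys} is $(0,0)$.
\end{enumerate}
\end{thm}

There is no geometric assumption on $\Omega$ and no upper bound on
$p,q$. The hypothesis $(r,s)\ne(0,0)$ cannot be dropped, because of the
following standard consequence of the dual variational method (compare
\cite{CV}).

\begin{prop}\label{ham}
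Let $r=s=0$, $pq>1$ and $\alpha+\beta>\frac{n-2}2$. Then \eqref{sys}
has a positive $L^1_\delta$-solution for all admissible $a,b$.
\end{prop}

Thus the range of solvability collapses from the Sobolev hyperbola to
\eqref{BTcond} as soon as $r$ or $s$ is positive, however small. The
Br\'ezis--Turner exponent itself appears when both equations have the
same degree $m$, since then $\alpha=\beta=1/(m-1)$.

\begin{cor}\label{cor}
Let $0\le r,s<1$, $(r,s)\ne(0,0)$ and $p+r=q+s=m>1$. If $m<p_{BT}$,
then \eqref{sys} has a positive solution for all admissible $a,b$. If
$m>p_{BT}$, it has no positive $L^1_\delta$-solution for some
admissible $a,b$.
\end{cor}

In this situation, if $a=b$, there is a solution with $u=v$ for every
$m<p_S$. So the obstruction in Theorem \ref{main} is different from the
usual supercritical one.

\begin{rem}
The nonexistence results for \eqref{sys} that we know of concern
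supercritical exponents and star-shaped domains, see \cite{M,RZ}. When
$a=b=1$, existence beyond \eqref{BTcond} is known in several cases; see
\cite{CFMT,BG} for radial solutions and \cite{Z} for $r,s\ge1$. For
$r=s=0$, the Liouville theorem needed in the blow-up method was recently
announced in the whole subcritical range \cite{O}.
\end{rem}

\begin{rem}
Li \cite[Remark 1.6]{Li} asks for the optimal existence condition when
$a=b=1$. That question is not settled here. Theorem \ref{main} answers
it for the class of coefficients in Li's existence theorem, and it shows
that any improvement of \eqref{BTcond} must use more about $a,b$ than
nonnegativity and continuity. We do not treat the borderline
$\max\{\alpha,\beta\}=(n-1)/2$, nor the endpoint $\max\{r,s\}=1$, which
is allowed in \cite{Li}.
\end{rem}

\subsection{The method}
Suppose that $r>0$, and set
\begin{equation}\label{PQ}
 P=\frac p{1-r},\qquad Q=\frac q{1-s},\qquad\text{so that }PQ>1 .
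\end{equation}
We support $a$ and $b$ on two rows of small cells. On a cell of $a$,
the function $u$ is dominated by the potential of that cell. The first
equation is sublinear in $u$, so the cell emits a mass proportional to
$v^P$. Likewise a cell of $b$ emits a mass proportional to $u^Q$. To
leading order we obtain a Hamiltonian system on a line.

The main observation is that, for $r>0$, an asymmetric cell responds to
the value of $v$ at a point \emph{different} from the centre of the mass
that it emits. This displacement adds a term of fixed sign to the
Rellich--Pohozaev identity for translations, and rules out solutions.
The argument tolerates small errors. We can therefore let the rows
shrink slowly to a boundary point, so that they have no second end at
which a solution could rest. The hypothesis
$\max\{\alpha,\beta\}<(n-1)/2$ is used only to ensure that the small
scales have little influence on the large ones.

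Identities of Rellich--Pohozaev type for systems go back to work such as
\cite{M}. We use a localized version written with the kernel, in the
spirit of the virial identity of \cite{O}; no result of \cite{O} is
needed. The boundary scaling is the one behind the singular solutions of
\cite{S}.

\medskip
Section 2 proves a nonexistence theorem for a discrete system with
drift. Section 3 constructs the cells and collects estimates for the
Green function. The results stated above are proved in Section 4.

\section{A discrete system with drift}

Let $c_n=2/|S^{n-1}|$ and $k(t)=c_n(1+t^2)^{-n/2}$. For $0<\ell<1$ put
$t_j=j\ell$, $j\ge0$. To bounded positive sequences $(f_j)$, $(g_j)$ we
associate
\begin{equation}\label{UV}
 U(t)=\ell\sum_{j\ge0}k(t-t_j)f_j,\qquad
 V(t)=\ell\sum_{j\ge0}k(t-t_j)g_j .
\end{equation}

\begin{thm}\label{disc}
Let $P,Q,\gamma,C_0>0$ with $PQ>1$. If $\ell$ is small enough, there are
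no sequences $f_j,g_j\in(0,C_0]$ such that
\begin{equation}\label{nontriv}
 \sup_jV(t_j)\ge1/C_0
\end{equation}
and, with $U,V,V'$ evaluated at $t_j$, for all $j\ge0$,
\begin{equation}\label{law}
\begin{aligned}
 |f_j-V^P+\gamma\ell^5V^{P-1}V'|&\le C_0\ell^7(V^P+U)+\ell^{20},\\
 |g_j-U^Q|&\le C_0\ell^7(U^Q+V)+\ell^{20}.
\end{aligned}
\end{equation}
\end{thm}

Suppose that such sequences exist. In this section the constants $c,C$
and those in $O(\cdot)$ depend only on $n,P,Q,\gamma,C_0$, and $\ell$ is
small. We have $|k^{(m)}|\le C_mk$ and
$\ell\sum_jk(t-t_j)k(t_j-t')\le Ck(t-t')$. Hence
\begin{equation}\label{harn}
 U\le C,\qquad |U^{(m)}|\le C_mU,\qquad
 \ell\sum_jk(t-t_j)U(t_j)\le CU(t),
\end{equation}
and the same holds for $V$. Define
\[
 F=V^P\mathbf 1_{[0,\infty)},\qquad G=U^Q\mathbf 1_{[0,\infty)},\qquad
 e=V^{P+1}+U^{Q+1},
\]
\[
 \tilde k(t)=-tk'(t),\qquad
 \tilde V(t)=\ell\sum_j\tilde k(t-t_j)g_j .
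\]
Note that $\tilde k$ is even, $0\le\tilde k\le nk$, $|\tilde k'|\le Ck$
and $\int\tilde k=\int k$.

\begin{lem}\label{cont}
On $\R$ we have
\begin{gather}
 U=(1+O(\ell))\,k*F+O(\ell^{20}),\qquad
 V=(1+O(\ell))\,k*G+O(\ell^{20}),\label{conv}\\
 \tilde V=\tilde k*G+O(\ell V+\ell^{20}),\qquad
 G\le CV+C\ell^{20}.\label{conv2}
\end{gather}
\end{lem}

\begin{proof}
Insert \eqref{law} into \eqref{UV}, and use \eqref{harn} and
\begin{equation}\label{riem}
 \Big|\ell\sum_{j\ge0}\phi(t_j)-\int_0^\infty\phi\Big|
 \le\ell\int_0^\infty|\phi'| .
\end{equation}
This gives $U=k*F+O(\ell\,k*F+\ell^7U+\ell^{20})$, which is the first
relation. The relations for $V$ and $\tilde V$ follow in the same way.
Finally, $k*G(t)\ge c\int_t^{t+1}U^Q\ge cG(t)$ for $t\ge0$.
\end{proof}

We localize at the first point where the solution is not small. Let
$0<\nu<1/C_0$ be a constant, fixed in the next proof, and put
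\[
 t_*=\inf\{t\ge0:V(t)\ge\nu\}.
\]
This is finite by \eqref{nontriv}. Set $\eta=\ell^6$, $L=\log(1/\ell)$
and
\[
 \omega(t)=\exp\big(-\eta\sqrt{1+(t-t_*)^2}\big),\qquad
 \omega_-=\omega\mathbf 1_{[0,t_*)},\qquad
 \omega_+=\omega\mathbf 1_{[t_*,\infty)} .
\]
The functions $\omega_\pm$ have total variation at most $2$ and
integral at most $1/\eta$. Therefore
\begin{equation}\label{shift}
 \int|\omega_\pm(t+\tau)-\omega_\pm(t)|\,dt\le2\min\{|\tau|,1/\eta\}.
\end{equation}
Since $n\ge2$, we have $\int k(\tau)\min\{|\tau|,1/\eta\}\,d\tau\le CL$.
Thus, if $\kappa$ is even, $|\kappa|\le Ck$, and $|\phi|,|\psi|\le C$,
then
\begin{equation}\label{comm}
 \int\omega_\pm\,\phi\,(\kappa*\psi)
 =\int\omega_\pm\,\psi\,(\kappa*\phi)+O(L).
\end{equation}
Combining \eqref{conv}, Jensen's inequality and \eqref{comm} with
$\phi=1$, we get for each fixed $\sigma\ge1$
\begin{equation}\label{young}
 \int\omega_\pm U^\sigma\le C\int\omega_\pm V^{P\sigma}+CL,\qquad
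 \int\omega_\pm V^\sigma\le C\int\omega_\pm U^{Q\sigma}+CL .
\end{equation}
The constants so far do not depend on $\nu$. The proof will compare the
three finite quantities
\[
 E=\int\omega_+V^{P+1},\qquad
 D=\int_0^\infty\omega V^{P-1}(V')^2,\qquad B=\omega(0)e(0).
\]

\begin{lem}\label{left}
If $\nu$ is chosen small enough, independently of $\ell$, then
\begin{gather}
 \int\omega_-e\le CL,\qquad
 \int\omega_+U^{Q+1}=E+O(\ell E+L),\label{l1}\\
 \int_0^\infty\omega\,(e+UV)\le C(E+L),\label{l2}\\
 B+D\ge c/L.\label{l3}
\end{gather}
\end{lem}

\begin{proof}
Let $\sigma=1+1/Q$. Since $V\le\nu$ on $[0,t_*)$, two applications of
\eqref{young} give
\[
 \int\omega_-V^\sigma\le C\int\omega_-U^{Q+1}+CL
 \le C\nu^{(PQ-1)\sigma}\int\omega_-V^\sigma+CL .
\]
Fix $\nu$ so that the first term on the right can be absorbed. Then
\begin{equation}\label{l0}
 \int\omega_-(V^\sigma+U^{Q+1})\le CL .
\end{equation}
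As $P+1>\sigma$, the first estimate in \eqref{l1} follows. By
\eqref{conv} and \eqref{comm},
\[
 \int\omega_+GU=(1+O(\ell))\int\omega_+F\,(k*G)+O(L)
 =(1+O(\ell))E+O(L),
\]
which is the second. For \eqref{l2}, use also
$UV\le V^{P+1}+U^{1+1/P}$ and \eqref{young}.

To prove \eqref{l3}, let $J=[\max\{0,t_*-C_1L\},t_*]$, where $C_1$ is a
large constant. For small $\ell$ we have $\omega\ge1/2$ on $J$. Suppose
first that $V\ge\nu/2$ on $J$. Then \eqref{l0} forces $|J|<C_1L$, so
$0\in J$ and $B\ge c$. Otherwise, since $V(t_*)\ge\nu$, the oscillation
of $V^{(P+1)/2}$ on $J$ is at least $c$. The Cauchy--Schwarz inequality
then gives $D\ge c/L$.
\end{proof}

\begin{lem}\label{tension}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
 \int\omega_+F\,(\tilde k*G)
 \ge(1-\varepsilon-C\ell)E-C_\varepsilon(D+L).
\]
\end{lem}

\begin{proof}
By \eqref{conv}, $\int\omega_+F(k*G)=(1+O(\ell))E+O(1)$. The function
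$\kappa=\tilde k-k$ is even, has integral zero, and $|\kappa|\le Ck$. By
\eqref{comm} and \eqref{conv2},
\[
 \Big|\int\omega_+F\,(\kappa*G)\Big|\le
 C\int k(\tau)\int\omega_+(t)V(t)|F(t+\tau)-F(t)|\,dt\,d\tau+CL .
\]
Fix $R\ge1$. By Young's inequality and \eqref{shift}, the inner integral
is at most $CE+C\min\{|\tau|,1/\eta\}$. So the range $|\tau|>R$
contributes at most $CR^{1-n}E+CL$.

If $|\tau|\le R$ and $t\ge t_*+R$, then
\[
 |F(t+\tau)-F(t)|\le P\int_{t-R}^{t+R}V^{P-1}|V'| .
\]
By \eqref{harn}, the values of $\omega V$ on $[t-R,t+R]$ are comparable,
up to a constant $C_R$. Hence the range $|\tau|\le R$ contributes at most
\[
 C_R\int\omega_+V^P|V'|+C_R\le C_R\sqrt{ED}+C_R .
\]
Choose $R$ with $CR^{1-n}\le\varepsilon/2$, and apply Young's inequality
to $\sqrt{ED}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Since $k'$ is odd, we have the identity
\begin{equation}\label{mom}
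\begin{aligned}
 I&:=\ell\sum_j\omega(t_j)\big(f_jV'(t_j)+g_jU'(t_j)\big)\\
 &\phantom{:}=\ell^2\sum_{i,j}\big(\omega(t_j)-\omega(t_i)\big)
   k'(t_j-t_i)f_jg_i .
\end{aligned}
\end{equation}
All sums converge absolutely. We bound the first expression from above
and the second from below. We shall use that, on $[0,\infty)$,
\begin{equation}\label{om}
 -\omega'=\eta(\omega_+-\omega_-)+O\big(\eta(1+|t-t_*|)^{-2}\big).
\end{equation}
Also $|\omega^{(m)}|\le C_m\eta\omega$ for $m\ge1$, and
$|\omega''|\le\eta^2\omega+C\eta(1+|t-t_*|)^{-3}$ on $\R$.

\emph{Upper bound.} Put
\[
 W=\frac{V^{P+1}}{P+1}+\frac{U^{Q+1}}{Q+1},\qquad
 \Theta=\omega\big(W'-\gamma\ell^5V^{P-1}(V')^2\big).
\]
By \eqref{law}, \eqref{harn} and \eqref{l2},
\[
 I=\ell\sum_j\Theta(t_j)+O\big(\ell^7(E+L)\big).
\]
Moreover $|\Theta^{(m)}|\le C_m\omega e$ for every $m\ge0$. The
Euler--Maclaurin formula with remainder of order seven therefore gives
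\[
 \ell\sum_j\Theta(t_j)=\int_0^\infty\Theta
 +O(\ell B)+O\big(\ell^7(E+L)\big).
\]
Integrating by parts, and using \eqref{om} and \eqref{l1}, we find
\[
 \int_0^\infty\omega W'=-\omega(0)W(0)+\eta\vartheta E
 +O\big(\eta(\ell E+L)\big),\qquad
 \vartheta:=\frac1{P+1}+\frac1{Q+1}.
\]
Here $\vartheta<1$ because $PQ>1$. Since $\ell^7=\eta\ell$, we conclude
that
\begin{equation}\label{up}
 I\le-cB-\gamma\ell^5D+\eta(\vartheta+C\ell)E+C\eta L .
\end{equation}

\emph{Lower bound.} For every $\tau\in\R$, Taylor's formula gives
\[
 \ell\sum_j|\omega(t_j)-\omega(t_j-\tau)-\tau\omega'(t_j)|
 \le C\min\{\eta\tau^2,|\tau|\}.
\]
The sequences $f_j,g_j$ are bounded and $|k'(\tau)|\le C(1+|\tau|)^{-3}$.
Summing over $\tau=t_j-t_i\in\ell\mathbb Z$ in \eqref{mom}, we obtain
\[
 I=-\ell\sum_j\omega'(t_j)f_j\tilde V(t_j)+O(\eta L).
\]
We have $\tilde V+|\tilde V'|\le CV$. By \eqref{law}, \eqref{riem},
\eqref{conv2} and \eqref{l2},
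\[
 I=-\int_0^\infty\omega'F\,(\tilde k*G)+O\big(\eta(\ell E+L)\big).
\]
Now \eqref{om}, \eqref{l1} and Lemma \ref{tension} yield
\begin{equation}\label{low}
 I\ge\eta(1-\varepsilon-C\ell)E-C_\varepsilon\eta(D+L).
\end{equation}

Take $\varepsilon=(1-\vartheta)/2$ and compare \eqref{up} with
\eqref{low}. For small $\ell$ the terms containing $E$ can be dropped,
and
\[
 cB+(\gamma\ell^5-C\ell^6)D\le C\ell^6L .
\]
Thus $B+D\le C\ell L$. This contradicts \eqref{l3} when $\ell$ is small.
\end{proof}

\section{The cells and the Green function}

Write $z=(z_1,z'',z_n)$, where $z''$ is absent if $n=2$, and let
$H=\{z_n>0\}$. The Green function of $H$ is
\begin{equation}\label{Gam}
 \Gamma(z,w)=c_nz_nw_n\int_0^1
 \big(|z-w|^2+4\tau z_nw_n\big)^{-n/2}\,d\tau .
\end{equation}
For $0\le\rho\in C_c^\infty(H)$, $\rho\not\equiv0$, define an operator on
bounded functions on $\operatorname{supp}\rho$ by
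\[
 \Pi_\rho\phi=\frac{\Gamma(\rho\phi)}{\Gamma\rho}.
\]
It preserves positivity, and $\Pi_\rho1=1$. Below, $\|\cdot\|$ is the
supremum norm on $\operatorname{supp}\rho$.

\begin{lem}\label{cell}
Let $0\le r<1$ and $\Pi=\Pi_\rho$. Let $\varphi,\zeta,X$ be bounded
functions with $\zeta\ge0$, $\inf\varphi>0$, $\inf X>0$ and
\[
 X=\varphi\,(\zeta+\Pi X)^r .
\]
Then, with constants depending only on $r$:
\begin{enumerate}
\item[(i)] $(\inf\varphi)^{1/(1-r)}\le X\le
C\|\varphi\|^{1/(1-r)}+\|\zeta\|$.
\item[(ii)] If $\varphi=A^{1-r}e^\phi$, where $A>0$ is a constant and
$\|\phi\|\le1$, then
\[
 X=A\big(1+(I-r\Pi)^{-1}\phi\big)+O\big(A\|\phi\|^2+\|\zeta\|\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\inf X\ge\inf\varphi\,(\inf X)^r$ and
$\|X\|\le\|\varphi\|(\|\zeta\|+\|X\|)^r$. This gives (i).

For (ii), divide $X$ and $\zeta$ by $A$ to reduce to $A=1$. By (i) we may
assume that $\|\zeta\|\le1$, and then $c\le X\le C$. The function
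$\psi=\log X$ satisfies
\[
 \psi=\phi+r\log\Pi e^\psi+O(\|\zeta\|).
\]
Since $|\log\Pi e^\psi|\le\|\psi\|$, we get
$\|\psi\|\le C(\|\phi\|+\|\zeta\|)$. Since
$\log\Pi e^\psi=\Pi\psi+O(\|\psi\|^2)$ and
$\|(I-r\Pi)^{-1}\|\le1/(1-r)$, we get
$\psi=(I-r\Pi)^{-1}\phi+O(\|\phi\|^2+\|\zeta\|)$. Now exponentiate.
\end{proof}

The next lemma provides the asymmetric cell. It is the only place where
$r>0$ is needed.

\begin{lem}\label{chiral}
Let $0<r<1$. There is $0\le\rho\in C_c^\infty(H)$ such that the measure
$d\mu=y_n\rho(y)\,dy$ and the function $\chi=(I-r\Pi_\rho)^{-1}y_1$
satisfy
\[
 \int d\mu=1,\qquad\int y_1\,d\mu=0,\qquad\int\chi\,d\mu<0 .
\]
\end{lem}

\begin{proof}
Consider
\[
 \Xi(\rho)=\int y_n\rho\,
 \Big((I-r\Pi_\rho)^{-1}y_1-\frac{y_1}{1-r}\Big)\,dy .
\]
This quantity is homogeneous of degree one in $\rho$ and invariant under
translations in $y_1$. So it suffices to find $\rho$ with $\Xi(\rho)<0$.

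Let $0\le\rho_0\in C_c^\infty(B_{1/2}(e_n))$ be even in $y_1$, with
$\int y_n\rho_0=1$. Let $\rho_1=\rho_0(\cdot-Re_1)$ with $R$ large, and
write $S^i=\operatorname{supp}\rho_i$. For $\varepsilon\ge0$, regard
$\Pi^\varepsilon=\Pi_{\rho_0+\varepsilon\rho_1}$ as an operator on
$C(S^0\cup S^1)$. It depends smoothly on $\varepsilon$, and so does
$\chi^\varepsilon=(I-r\Pi^\varepsilon)^{-1}y_1$. Dots will denote
derivatives at $\varepsilon=0$, and $O(\cdot)$ will be uniform in $R$.

The function $\Pi^0\phi$ is an average of the values of $\phi$ on $S^0$.
Hence, on $S^0$, $\chi^0$ is odd in $y_1$ and is $O(1)$. In particular
$\Xi(\rho_0)=0$. On $S^1$ we have $\chi^0=y_1+r\Pi^0\chi^0=R+O(1)$. On
$S^0$, since $\Gamma\le CR^{-n}$ on $S^0\times S^1$,
\[
 (I-r\Pi^0)\dot\chi=r\dot\Pi\chi^0
 =r\,\frac{\Gamma(\rho_1\chi^0)-(\Pi^0\chi^0)\,\Gamma\rho_1}{\Gamma\rho_0}
 =O(R^{1-n}).
\]
Thus $\dot\chi=O(R^{1-n})$ on $S^0$. The derivative of
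$\Xi(\rho_0+\varepsilon\rho_1)$ at $\varepsilon=0$ is therefore
\[
 \int y_n\rho_1\Big(\chi^0-\frac{y_1}{1-r}\Big)
 +\int y_n\rho_0\dot\chi=-\frac{r}{1-r}R+O(1).
\]
Take $R$ large and then $\varepsilon>0$ small.
\end{proof}

We next map a half-infinite tube onto a thin cone in $\Omega$. Fix
$x_0\in\partial\Omega$. Let $\Psi$ be a smooth diffeomorphism from a
neighbourhood of $0$ onto a neighbourhood of $x_0$ which takes $H$ to
$\Omega$ and $\partial H$ to $\partial\Omega$, with $\Psi(0)=x_0$ and
$D\Psi(0)$ orthogonal. For small $\theta>0$ put
\[
 T=\{z_1>-1,\ |z''|<1,\ 0<z_n<2\},\qquad
 \lambda(z)=\theta^2e^{-\theta z_1},
\]
\[
 \Phi(z)=\Psi\big(\lambda(z)\,(\theta^{-1},z'',z_n)\big).
\]
Then $\Phi$ is a diffeomorphism of $T$ onto a subset of $\Omega$. For a
real number $d$ define
\[
 K_d(z,w)=\lambda(z)^{d}\lambda(w)^{-d-2}\,
 \cG(\Phi(z),\Phi(w))\,|\det D\Phi(w)| .
\]
We use the classical estimate
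\begin{equation}\label{green}
 \cG(x,y)\le C\delta(x)\delta(y)|x-y|^{-n},
\end{equation}
see \cite{W,CZ}. It is invariant under dilations of the domain.

\begin{lem}\label{kernel}
Let $0<d<n-1$.
\begin{enumerate}
\item[(i)] $K_d(z,w)\le Cz_nw_n|z-w|^{-n}$ on $T\times T$, with $C$
independent of $\theta$.
\item[(ii)] For every $R\ge1$, we have $K_d/\Gamma\to1$ as $\theta\to0$,
uniformly for $z\ne w$ in $T$ with $|z_1-w_1|\le R$ and
$z_n,w_n\ge1/R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\Lambda=\max\{\lambda(z),\lambda(w)\}$. From the definition of
$\Phi$,
\[
 \delta(\Phi(z))\le C\lambda(z)z_n,\qquad|\det D\Phi|\le C\lambda^n,
\]
\[
 |\Phi(z)-\Phi(w)|\ge c\Lambda\min\{|z-w|,1/\theta\}.
\]
By \eqref{green},
\[
 K_d(z,w)\le Cz_nw_n\,
 \frac{\lambda(z)^{d+1}\lambda(w)^{n-1-d}}{\Lambda^n}\,
 \max\{|z-w|^{-n},\theta^n\}.
\]
The fraction is at most $e^{-d_0\theta|z_1-w_1|}$, where
$d_0=\min\{d+1,n-1-d\}>0$. As
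$\theta^ne^{-d_0\theta|z_1-w_1|}\le C|z-w|^{-n}$ on $T\times T$, (i)
follows.

(ii) Take any sequences $\theta_i\to0$ and $\tau_i\ge0$, and let
$\lambda_i$ be the value of $\lambda$ at $\tau_ie_1$. After a fixed
orthogonal transformation, the maps
\[
 \Phi_i(z)=\lambda_i^{-1}\big(\Phi(\tau_ie_1+z)-\Phi(\tau_ie_1)\big)
\]
converge to the identity in $C^1_{\rm loc}$, and the correspondingly
rescaled domains converge locally to $H$. Let $\cG_i$ be their Green
functions.

If $w_i\to w\in H$, the harmonic functions
$\cG_i(\cdot,w_i)-\Gamma(\cdot,w_i)$ are locally bounded in $H$, by
\eqref{green} and the maximum principle. Any limit of them is harmonic
in $H$, and by \eqref{green} it vanishes on $\partial H$ and at
infinity. So it is zero. Thus $\cG_i-\Gamma\to0$ locally uniformly in
$H\times H$. By \eqref{Gam},
$\Gamma(\Phi_i(z),\Phi_i(w))/\Gamma(z,w)\to1$ locally uniformly, and
$\Gamma$ is locally bounded below. Finally,
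$\lambda(\tau_ie_1+z)/\lambda_i\to1$ locally uniformly. These facts give
(ii).
\end{proof}

\section{Nonexistence and existence theorems}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Exchanging the equations if necessary, we assume that $r>0$. Let $P,Q$
be as in \eqref{PQ}. Choose $\kappa>0$ so that
\[
 d_1=2(1+\kappa)\alpha<n-1,\qquad d_2=2(1+\kappa)\beta<n-1 .
\]
We shall choose $\ell$ small, and then $\theta$ small depending on
$\ell$. The constants $c,C$ and those in $O(\cdot)$ do not depend on
$\ell$, $\theta$, the index $j$, or the solution. We write $o(1)$ for a
quantity which tends to zero as $\theta\to0$ with $\ell$ fixed,
uniformly with respect to $j$ and the solution.

\medskip
\textbf{Step 1. The coefficients.}
Let $\rho,\mu,\chi$ be given by Lemma \ref{chiral}, and put
\[
 h=\ell^5,\qquad\gamma=-p\int\chi\,d\mu>0 .
\]
Fix $0\le\sigma\in C_c^\infty(B_1)$ with $\int\sigma=1$. For $j\ge0$
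define
\[
 \rho_j(z)=\frac{\ell}{h^{n+1}}\,\rho\Big(\frac{z-t_je_1}h\Big),\qquad
 \sigma_j(z)=\frac{\ell}{\varrho^{n}}\,
 \sigma\Big(\frac{z-t_je_1-e_n}\varrho\Big).
\]
Let $S_j$ and $S_j'$ be their supports. On $S_j$ we write
$z=t_je_1+hy$. Then $z_n\rho_j\,dz=\ell\,d\mu(y)$, and $\Pi_{\rho_j}$
becomes $\Pi_\rho$. We choose $\varrho=\varrho(\ell)\le h^2$ so small
that the second of the following estimates holds; the first follows by
scaling:
\begin{equation}\label{self}
 \Gamma\rho_j\ge c\ell h^{1-n}\ \text{ on }S_j,\qquad
 \Gamma\sigma_j\ge\ell^{-n-7}\ \text{ on }S_j' .
\end{equation}
This choice is possible because $\Gamma$ is infinite on the diagonal.
For small $\ell$, all the cells $S_j,S'_j$ are disjoint compact subsets
of $T$.

By \eqref{Gam}, $\Gamma(z,w)/z_n$ is smooth for $z$ near the line
$\R e_1$ and $w$ near the line $\R e_1+e_n$. Its derivatives of order at
most two are $O(k(z_1-w_1))$. When $w$ lies on the latter line, it is
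even in $z_n$ and in $z''$. Hence, for $z=t_je_1+hy\in S_j$ and
$w\in S_i'$,
\begin{equation}\label{taylor}
 \Gamma(z,w)=z_n\Big(k(t_j-t_i)+hy_1k'(t_j-t_i)
 +O\big(h^2k(t_j-t_i)\big)\Big).
\end{equation}

Now set
\[
 \hat a=\sum_{j\ge0}\frac{\rho_j}{z_n^p(\Gamma\rho_j)^r},\qquad
 \hat b=\sum_{j\ge0}\frac{\sigma_j}{(\Gamma\sigma_j)^s},
\]
and define
\[
 a\circ\Phi=\lambda^{2\kappa}\hat a,\qquad
 b\circ\Phi=\lambda^{2\kappa}\hat b\quad\text{on }T,\qquad
 a=b=0\quad\text{outside }\Phi(T).
\]
The images of the cells accumulate only at $x_0$, so $a,b$ are smooth in
$\Omega$. For fixed $\ell,\theta$, they are bounded by a multiple of
$|x-x_0|^{2\kappa}$, and their gradients by a multiple of
$|x-x_0|^{2\kappa-1}$. They are therefore admissible and H\"older
continuous on $\overline\Omega$.

\medskip
\textbf{Step 2. The equations on the cells.}
Suppose that $(u,v)\ne(0,0)$ is a nonnegative $L^1_\delta$-solution.
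Since $p,q>0$, neither component vanishes identically, so both are
positive. Near $\Phi(S_j)$ the function $v$ is harmonic and
$0\le-\Delta u\le\mathrm{const}\,(1+u)$. Hence $u,v$ are continuous
there, by interior regularity. The same is true near $\Phi(S_j')$.

Put $\hat u=\lambda^{d_1}u\circ\Phi$ and $\hat v=\lambda^{d_2}v\circ\Phi$.
Since $rd_1+pd_2=d_1+2+2\kappa$ and $qd_1+sd_2=d_2+2+2\kappa$, the
representation by the Green function becomes
\[
 \hat u=K_{d_1}\hat f,\qquad\hat v=K_{d_2}\hat g,\qquad
 \hat f=\hat a\hat u^r\hat v^p,\qquad\hat g=\hat b\hat u^q\hat v^s .
\]
We have $\hat f=\sum\rho_jX_j$ and $\hat g=\sum\sigma_jY_j$, where
\[
 X_j=\Big(\frac{\hat v}{z_n}\Big)^p
 \Big(\frac{\hat u}{\Gamma\rho_j}\Big)^r\ \text{ on }S_j,\qquad
 Y_j=\hat u^q\Big(\frac{\hat v}{\Gamma\sigma_j}\Big)^s\ \text{ on }S_j' .
\]
Define the positive numbers
\[
 f_j=\int X_j\,d\mu,\qquad g_j=\frac1\ell\int\sigma_jY_j ,
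\]
and let $U,V$ be given by \eqref{UV}. We shall show that they satisfy
the conditions excluded by Theorem \ref{disc}.

On $S_j$, split $\hat u$ into the contribution of $S_j$ and that of the
other cells. By Lemma \ref{kernel} (ii), the former equals
$(1+o(1))\Gamma(\rho_jX_j)$. Treating $\hat v$ on $S_j'$ in the same
way, we get
\begin{equation}\label{celleq}
\begin{aligned}
 X_j&=(1+o(1))(\hat v/z_n)^p\,(\zeta_j+\Pi_\rho X_j)^r,\\
 Y_j&=(1+o(1))\,\hat u^q\,(\zeta_j'+\Pi_{\sigma_j}Y_j)^s ,
\end{aligned}
\end{equation}
with bounded $\zeta_j,\zeta'_j\ge0$. We have
$|t|^{-n}\le C\ell^{-n}k(t)$ for $|t|\ge\ell$. So, by Lemma
\ref{kernel} (i), the other cells contribute at most $Ch\ell^{-n}U(t_j)$
to $\hat u$ on $S_j$, and at most $C\ell^{-n}V(t_j)$ to $\hat v$ on
$S_j'$. In view of \eqref{self} and $h^n\ell^{-n-1}\le\ell^7$,
\begin{equation}\label{zeta}
 \zeta_j\le C\ell^7U(t_j),\qquad\zeta_j'\le C\ell^7V(t_j).
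\end{equation}

\medskip
\textbf{Step 3. Uniform bounds.}
Let $J\subset[0,\infty)$ be an interval of length one, and put
$f_J=\ell\sum_{t_j\in J}f_j$ and $g_J=\ell\sum_{t_j\in J}g_j$. By Lemma
\ref{kernel} (ii) and \eqref{taylor}, for $t_j\in J$ we have
$\hat v/z_n\ge cg_J$ on $S_j$ and $\hat u\ge cf_J$ on $S_j'$. Lemma
\ref{cell} (i) then gives
\[
 f_J\ge cg_J^P,\qquad g_J\ge cf_J^Q .
\]
These numbers are finite and positive, and $PQ>1$. Hence
$f_J,g_J\le C$, and consequently $U,V\le C$.

By Lemma \ref{kernel} (i), $\hat v/z_n\le CV(t_j)$ on $S_j$ and
$\hat u\le CU(t_j)$ on $S_j'$. By Lemma \ref{cell} (i) and \eqref{zeta},
\begin{equation}\label{rough}
 f_j\le CV(t_j)^P+C\ell^7U(t_j),\qquad
 g_j\le CU(t_j)^Q+C\ell^7V(t_j).
\end{equation}
In particular $f_j,g_j\le C$, so \eqref{harn} is available. Let
$\bar U=\sup_jU(t_j)$ and $\bar V=\sup_jV(t_j)$, which are positive and
finite. For small $\ell$, \eqref{rough} implies $\bar U\le C\bar V^P$
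and $\bar V\le C\bar U^Q$. Since $PQ>1$, we obtain
\begin{equation}\label{nt}
 \bar V\ge c .
\end{equation}

\medskip
\textbf{Step 4. The response of the cells.}
We first claim that
\begin{equation}\label{repl}
 \frac{\hat v-\Gamma\hat g}{z_n}=o(1)\ \text{ on }S_j,\qquad
 \hat u-\Gamma\hat f=o(1)\ \text{ on }S_j' .
\end{equation}
Indeed, by Step 3 and Lemma \ref{kernel}, the cells within distance $R$
contribute $o(1)$ to these differences, and the remaining cells
contribute $O(R^{1-n})$. Since $R$ is arbitrary, \eqref{repl} follows.

From now on $U,V,V'$ are evaluated at $t_j$. By \eqref{repl} and
\eqref{taylor}, there is $\varsigma=o(1)$ such that
\[
 \big|\hat v/z_n-V-hy_1V'\big|\le Ch^2V+\varsigma\quad\text{on }S_j .
\]
Suppose that $V\ge\varsigma/h^2$. For small $\theta$, the factor in
front of $(\zeta_j+\Pi_\rho X_j)^r$ in \eqref{celleq} then equals
$V^pe^\phi$, with $\phi=ph(V'/V)y_1+O(h^2)$. Lemma \ref{cell} (ii) with
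$A=V^P$, together with \eqref{zeta}, gives
\begin{equation}\label{X}
 X_j=V^P+ph\,V^{P-1}V'\chi+O\big(h^2V^P+\ell^7U\big)+o(1).
\end{equation}
If $V<\varsigma/h^2$, then $V$ and $\hat v/z_n$ are $o(1)$, and
\eqref{X} follows from Lemma \ref{cell} (i). Integrating \eqref{X} with
respect to $\mu$, we find
\begin{equation}\label{fj}
 f_j=V^P-\gamma\ell^5V^{P-1}V'+O\big(\ell^7(V^P+U)\big)+o(1).
\end{equation}

Since $\int y_1\,d\mu=0$, relations \eqref{X} and \eqref{fj} also show
that, for every $i$,
\[
 \int y_1X_i\,d\mu=O\big(hf_i+\ell^7U(t_i)\big)+o(1).
\]
Insert this into \eqref{taylor}, with the roles of $i$ and $j$
exchanged, and sum over $i$. By the last estimate in \eqref{harn}, by
$\ell^7\le h$, and by \eqref{repl}, we obtain
\[
 \hat u=U+O(h^2U)+o(1)\quad\text{on }S_j' .
\]
Apply Lemma \ref{cell}, with $s$ in place of $r$, to the second equation
in \eqref{celleq}, distinguishing two cases as above. This yields
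\begin{equation}\label{gj}
 g_j=U^Q+O\big(\ell^7(U^Q+V)\big)+o(1).
\end{equation}

\medskip
\textbf{Step 5. Conclusion.}
Let $C_0$ be larger than the constants in the bound $f_j,g_j\le C$ and
in \eqref{fj} and \eqref{gj}, and such that \eqref{nt} gives
$\bar V\ge1/C_0$. Neither $C_0$ nor $\gamma$ depends on $\ell$. Fix
$\ell$ so small that the preceding steps and Theorem \ref{disc} apply.
Then fix $\theta$ so small that the preceding steps apply and the terms
$o(1)$ in \eqref{fj} and \eqref{gj} are at most $\ell^{20}$. These
choices do not depend on $(u,v)$. The sequences $f_j,g_j$ now satisfy
\eqref{nontriv} and \eqref{law}, which contradicts Theorem \ref{disc}.
\end{proof}

Theorem \ref{main} (i) is \cite[Theorem 1.7]{Li}, and Corollary
\ref{cor} is the case $\alpha=\beta$ of Theorem \ref{main}. For
completeness we include the remaining short argument.

\begin{proof}[Proof of Proposition \ref{ham}]
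The hypothesis is equivalent to
$\frac1{p+1}+\frac1{q+1}>\frac{n-2}n$. Therefore
$W^{2,1+1/p}(\Omega)$ embeds compactly into $L^{q+1}(\Omega)$, and
\[
 \phi\mapsto b^{1/(q+1)}\,\cG\big(a^{1/(p+1)}\phi\big)
\]
is a nonzero compact operator from $L^{1+1/p}(\Omega)$ to
$L^{q+1}(\Omega)$. It preserves positivity, so its norm is attained at
some $\phi\ge0$. Put $u=\cG(a^{1/(p+1)}\phi)$ and $v=\cG(bu^q)$. The
Euler--Lagrange equation is $a^{1/(p+1)}v=\Lambda\phi^{1/p}$ for some
$\Lambda>0$. Hence $-\Delta u=\Lambda^{-p}av^p$ and $-\Delta v=bu^q$.
Since $pq\ne1$, suitable multiples of $u$ and $v$ solve \eqref{sys}.
\end{proof}

\begin{thebibliography}{BCMR}

\bibitem[BCMR]{BCMR} Br\'ezis, H., Cazenave, T., Martel, Y. and
Ramiandrisoa, A., \textit{Blow up for $u_t-\Delta u=g(u)$ revisited},
Adv. Differential Equations \textbf{1} (1996), 73--90.

\bibitem[BG]{BG} Bidaut-V\'eron, M.-F. and Giacomini, H.,
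\textit{A new dynamical approach of Emden--Fowler equations and
systems}, Adv. Differential Equations \textbf{15} (2010), 1033--1082.

\bibitem[BT]{BT} Br\'ezis, H. and Turner, R.E.L., \textit{On a class of
superlinear elliptic problems}, Comm. Partial Differential Equations
\textbf{2} (1977), 601--614.

\bibitem[CFMT]{CFMT} Cl\'ement, Ph., Fleckinger, J., Mitidieri, E. and
de Th\'elin, F., \textit{Existence of positive solutions for a
nonvariational quasilinear elliptic system}, J. Differential Equations
\textbf{166} (2000), 455--477.

\bibitem[CV]{CV} Cl\'ement, Ph. and van der Vorst, R.C.A.M.,
\textit{On a semilinear elliptic system}, Differential Integral
Equations \textbf{8} (1995), 1317--1329.

\bibitem[CZ]{CZ} Chung, K.L. and Zhao, Z., From Brownian motion to
Schr\"odinger's equation, Springer, Berlin, 1995.

\bibitem[DMP]{DMP} del Pino, M., Musso, M. and Pacard, F.,
\textit{Boundary singularities for weak solutions of semilinear elliptic
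problems}, J. Funct. Anal. \textbf{253} (2007), 241--272.

\bibitem[Li]{Li} Li, Y.-X., \textit{Optimal conditions for
$L^\infty$-regularity and a priori estimates for elliptic systems, I:
two components}, arXiv:0805.4550 (2008).

\bibitem[M]{M} Mitidieri, E., \textit{A Rellich type identity and
applications}, Comm. Partial Differential Equations \textbf{18} (1993),
125--151.

\bibitem[O]{O} OpenAI, \textit{The subcritical H\'enon--Lane--Emden
conjecture}, preprint (2026), github.com/openai/math.

\bibitem[QS]{QS} Quittner, P. and Souplet, Ph., \textit{A priori
estimates and existence for elliptic systems via bootstrap in weighted
Lebesgue spaces}, Arch. Ration. Mech. Anal. \textbf{174} (2004), 49--81.

\bibitem[QS2]{QS2} Quittner, P. and Souplet, Ph., Superlinear parabolic
problems: blow-up, global existence and steady states, Birkh\"auser,
Basel, 2007.

\bibitem[RZ]{RZ} Reichel, W. and Zou, H.-H., \textit{Non-existence
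results for semilinear cooperative elliptic systems via moving spheres},
J. Differential Equations \textbf{161} (2000), 219--243.

\bibitem[S]{S} Souplet, Ph., \textit{Optimal regularity conditions for
elliptic problems via $L^p_\delta$-spaces}, Duke Math. J. \textbf{127}
(2005), 175--192.

\bibitem[SZ]{SZ} Song, L. and Zou, W., \textit{Boundary singularities
for weak solutions of semilinear elliptic problems throughout the
subcritical range}, arXiv:2611.19971 (2026).

\bibitem[W]{W} Widman, K.-O., \textit{Inequalities for the Green function
and boundary continuity of the gradient of solutions of elliptic
differential equations}, Math. Scand. \textbf{21} (1967), 17--37.

\bibitem[Z]{Z} Zou, H.-H., \textit{A priori estimates and existence for
strongly coupled semilinear cooperative elliptic systems}, Comm. Partial
Differential Equations \textbf{31} (2006), 735--773.

\end{thebibliography}
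\end{document}
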